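\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{hypothesis}[equation]{Hypothesis}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\chr}{char}
\newcommand{\eps}{\varepsilon}

\title[]{Enveloping algebras and the Kurosh problem for division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a finitely generated infinite-dimensional Lie algebra over a field $k$. We prove that inverting the nonzero central elements of $U(L)$ never produces a division ring, provided that $k$ has characteristic different from $2$ or is uncountable. This rules out a candidate counterexample to the Kurosh problem that appears in Zelmanov's list of open problems. In odd characteristic we exhibit an explicit nonzero element $f$ for which $U(L)/U(L)f$ is faithful. As applications, we determine which enveloping algebras in odd characteristic are algebraic over their centers, and we solve the Kurosh problem affirmatively for division algebras generated by an enveloping algebra, unless the center is countable of characteristic $2$.
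\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Makar-Limanov discovered that the quotient ring of the Weyl algebra in characteristic $0$ contains a free algebra on two generators \cite{ML}. He and Stafford conjectured that the same is true of every division ring which is not locally PI. Over an uncountable field, Bell and Rogalski \cite{BR} showed that a division algebra without free subalgebras must satisfy strong algebraicity conditions. Their work points to the Kurosh problem as the basic obstruction: can a finitely generated division algebra be algebraic, but infinite-dimensional, over its center? Such an algebra would contradict the conjecture. Recent preprints of OpenAI \cite{OA} and Khanh \cite{Kh} construct examples, but these are countable and are obtained by imposing one relation for each element in turn. No example with uncountable center is known.

There is a natural construction which makes sense over a field of any cardinality. Let $\chr k=p>0$, and let $L$ be a finitely generated infinite-dimensional Lie algebra in which every element is ad-nilpotent. Such algebras were found by Golod \cite{Go}; see \cite{Pe,SZ} for examples of slow growth. The enveloping algebra $U(L)$ is a domain, and each $x\in L$ has a power $x^{p^n}$ in the center $Z$ of $U(L)$. Therefore the central localization
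\[
R(L):=U(L)\otimes_Z\Frac(Z)
\]
is a finitely generated infinite-dimensional domain over its center, and every nonzero element of $L$ is algebraic and invertible in it. This ring appears as a candidate in Zelmanov's discussion of the Kurosh problem \cite[Problem 9]{Ze}. If $k$ is uncountable and $R(L)$ is a division ring, then $R(L)$ is algebraic by a theorem of Amitsur \cite{Am}, and so both the Kurosh problem and the free subalgebra conjecture fail over $k$. We show that the construction does not work for any choice of $L$.

\begin{thm} {\upshape (Corollary~\ref{cor: Zelmanov})}
\label{thm: intro1}
Let $L$ be a finitely generated Lie algebra over a field $k$. Assume that $\chr k\neq 2$ or that $k$ is uncountable. If $R(L)$ is a division ring, then $L$ is finite-dimensional.
\end{thm}

In odd characteristic, a single formula gives an element that cannot be inverted.

\begin{thm} {\upshape (Theorem~\ref{thm: main})}
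Let $\chr k=p>2$, and let $L$ be an infinite-dimensional Lie algebra generated by linearly independent elements $x_1,\dots,x_d$, numbered so that $[x_1,x_2]$ is not in their span. Put
\[
f:=x_1^{p+2}+\cdots+x_d^{p+2}-[x_1,x_2]^p.
\]
Then $U(L)f$ contains no nonzero two-sided ideal of $U(L)$. In particular, $f$ is not a unit of $R(L)$, and it is transcendental over the center.
\end{thm}

The appearance of all of the generators in $f$ is unavoidable. We will see in Section~\ref{sec: algebraic} that for Golod's Lie algebras on $d$ generators, every polynomial in $d-1$ elements of $L$ is algebraic over the center. In the same section we show that, for $p>2$ and arbitrary $L$, the algebra $U(L)$ is algebraic over its center exactly when $L$ is locally finite-dimensional and each $\ad x$ is algebraic. The closest earlier result that we know is Bahturin's description of the enveloping algebras satisfying a polynomial identity \cite{Ba}. It applies when the degrees of the elements over the center are bounded.

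Because our conclusion concerns two-sided ideals and not only central elements, it gives information about every embedding of $U(L)$ in a division ring.

\begin{thm} {\upshape (Theorem~\ref{thm: Kurosh})}
Let $D$ be a division $k$-algebra which is algebraic over its center $F$, and which is generated over $F$ by a $k$-subalgebra isomorphic to an enveloping algebra. If $\chr k\neq2$ or $F$ is uncountable, then $D$ is locally finite-dimensional over $F$.
\end{thm}

The proofs have two steps. We first show that if $U(L)f$ contains a nonzero ideal, then the Hamiltonian derivation defined by the leading term of $f$ is algebraic. Studying a cyclic module through this derivation is in the spirit of Bernstein and Lunts \cite{BL}. We then show that the derivation is not algebraic. The second step is modelled on the theory of abnormal geodesics in sub-Riemannian geometry. The bilinear form in Proposition~\ref{prop: form} is an algebraic version of the forms in the Goh and generalized Legendre conditions \cite[Chapter 20]{AS}, and our conclusion resembles Agrachev's theorem on the existence of smooth points \cite{Ag}. Those results rest on positivity over the real numbers. We replace positivity with a quadratic form that is anisotropic over a function field of characteristic $p$.

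We do not settle the Kurosh problem or the free subalgebra conjecture for general division algebras over uncountable fields. We also leave Theorem~\ref{thm: intro1} open over countable fields of characteristic $2$.

\section{Faithful cyclic modules and algebraic derivations}
\label{sec: faithful}

The annihilator of a left module $A/Af$ is the largest two-sided ideal contained in $Af$. In this section we give a necessary condition for it to be nonzero, in the following setting.

\begin{hypothesis}
\label{hyp: filtered}
Let $A$ be a $k$-algebra with an exhaustive filtration $0=A_{-1}\subseteq A_0\subseteq A_1\subseteq\cdots$. Assume that $S:=\gr A$ is a commutative polynomial ring, possibly in infinitely many variables, and that there is $h\geq1$ with $[A_m,A_n]\subseteq A_{m+n-h}$ for all $m,n$. Give $S$ the resulting Poisson bracket of degree $-h$. Let $f\in A$ be an element whose leading term $\varphi$ is prime in $S$. Put $K:=\Frac(S/\varphi S)$, and let $\delta$ be the derivation of $K$ induced by $\{\varphi,-\}$.
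\end{hypothesis}

Here $\delta$ is well defined because $\{\varphi,\varphi\}=0$. Since $S$ is a domain, $A$ is a domain and $\gr(Af)=S\varphi$.

\begin{prop}
\label{prop: algebraic}
Assume Hypothesis~\ref{hyp: filtered}. If $Af$ contains a nonzero two-sided ideal, then there are $n\geq1$ and $\beta_0,\dots,\beta_{n-1}\in K$ such that
\begin{equation}
\label{eq: alg}
\delta^n+\beta_{n-1}\delta^{n-1}+\cdots+\beta_0=0
\end{equation}
as operators on $K$.
\end{prop}

\begin{proof}
Choose $c\neq0$ with $cA\subseteq Af$. Write the leading term of $c$ as $\beta\varphi^i$ with $\varphi\nmid\beta$, lift $\beta$ to an element $b\in A$, and subtract $bf^i$ from $c$. This lowers the degree. Repeating the process and collecting equal powers of $f$, we obtain a finite sum
\[
c=\sum_i b_if^i,
\]
in which each nonzero $b_i$ has a leading term $\overline{b}_i$ that is not divisible by $\varphi$.

Let $0\neq a\in A$ have leading term $\overline a$. Since $f^ia\equiv(\ad f)^i(a)$ modulo $Af$, we have
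\begin{equation}
\label{eq: action}
\sum_i b_i\,(\ad f)^i(a)\in Af.
\end{equation}
Put $m:=\deg f$. The element $(\ad f)^i(a)$ has degree at most $\deg a+i(m-h)$, and its class in that degree is $\{\varphi,-\}^i(\overline a)$. Among the $i$ with $b_i\neq0$, let $I$ be the set of those for which $\deg b_i+i(m-h)$ is largest. This set is independent of $a$. Taking the corresponding homogeneous component in \eqref{eq: action}, we find that
\[
\sum_{i\in I}\overline b_i\,\{\varphi,-\}^i(\overline a)\in S\varphi.
\]
Thus $P:=\sum_{i\in I}\overline b_i\delta^i$ is a nonzero polynomial in $\delta$, with coefficients in $S/\varphi S$, which vanishes on $S/\varphi S$.

Any such polynomial vanishes on $K$. To see this, let $a,b\in S/\varphi S$ with $a\neq0$. The commutator $[P,a]$ is a polynomial in $\delta$ of smaller order, and it also vanishes on $S/\varphi S$. By induction on the order it vanishes on $K$, and hence $aP(b/a)=P(b)-[P,a](b/a)=0$. The order of $P$ is positive, since $P(1)=0$. Dividing by the leading coefficient gives \eqref{eq: alg}.
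\end{proof}

We will usually apply the proposition through K\"ahler differentials.

\begin{cor}
\label{cor: finite}
Assume Hypothesis~\ref{hyp: filtered}, and suppose that $Af$ contains a nonzero two-sided ideal. Then for each $a\in K$, the elements $d(\delta^ja)$ with $j\geq0$ span a finite-dimensional $K$-subspace of $\Omega_{K/k}$.
\end{cor}

\begin{proof}
Apply \eqref{eq: alg} to $\delta^ja$ and differentiate. This expresses $d(\delta^{j+n}a)$ as a linear combination of $d(\delta^ja),\dots,d(\delta^{j+n-1}a)$ and $d\beta_0,\dots,d\beta_{n-1}$. The result follows by induction on $j$.
\end{proof}

The last lemma of this section is a standard consequence of Martindale's theory of the extended centroid \cite{Ma}. We give a direct argument.

\begin{lem}
\label{lem: Capelli}
Let $A$ be a domain which is a subring of a ring $T$. If $0\neq f\in A$ is algebraic over a central subfield of $T$, then $Af$ contains a nonzero two-sided ideal of $A$.
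\end{lem}

\begin{proof}
For $n\geq0$ and $r_1,\dots,r_n\in A$, put
\[
c_n(r_1,\dots,r_n):=\sum_\tau\sgn(\tau)\,f^{\tau(0)}r_1f^{\tau(1)}\cdots r_nf^{\tau(n)},
\]
where $\tau$ runs over the permutations of $\{0,\dots,n\}$. This expression is alternating in $1,f,\dots,f^n$, so it vanishes identically once these powers are dependent over a central subfield of $T$. Take the least $n$ for which it vanishes identically. We have $n\geq1$, and we can fix $r_1,\dots,r_{n-1}$ with $c_{n-1}(r_1,\dots,r_{n-1})\neq0$. Grouping the terms of $c_n$ according to $\tau(n)$ gives elements $a_0,\dots,a_n\in A$, with $a_n\neq0$, such that
\[
\sum_{i=0}^na_irf^i=0\qquad\text{for all }r\in A.
\]
Let $i$ be least with $a_i\neq0$. After cancelling $f^i$ on the right, we see that $a_ir\in Af$ for all $r$. Hence $Aa_iA\subseteq Af$.
\end{proof}

\section{Lemmas on connections}
\label{sec: connections}

Corollary~\ref{cor: finite} produces a finite-dimensional space of differentials. When $A$ is an enveloping algebra, this space is closely related to a subspace of $K\otimes_kL$ containing the generators of $L$. We want to prove that this subspace is all of $K\otimes_kL$. The results of this section hold in every characteristic.

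\begin{hypothesis}
\label{hyp: Lie}
Let $L$ be a Lie algebra over $k$ generated by linearly independent elements $x_1,\dots,x_d$. Let $k\subseteq k_1\subseteq K$ be fields, and let $\delta$ be a $k_1$-linear derivation of $K$. Let $u_1,\dots,u_d\in K$, and let $\eps:L\to K$ be a $k$-linear map such that
\[
\delta(\eps(y))=\sum_{l=1}^du_l\,\eps([x_l,y])\qquad\text{for all }y\in L.
\]
\end{hypothesis}

We fix some notation to go with this hypothesis. Regard $L_K:=K\otimes_kL$ as a Lie algebra over $K$. Put $W:=\sum_lKx_l$ and $u:=\sum_lu_lx_l$, and define $\nabla:L_K\to L_K$ by
\[
\nabla(a\otimes y):=\delta(a)\otimes y+a[u,y].
\]
Then
\[
\nabla(av)=\delta(a)v+a\nabla v\qquad\text{and}\qquad\nabla[v,w]=[\nabla v,w]+[v,\nabla w].
\]
Let $M_j$ be the $K$-span of the elements $\nabla^ix_l$ with $0\leq i\leq j$, so that $M_{-1}=0$ and $M_0=W$. Put $M:=\bigcup_jM_j$. For $v\in W$ and $a\in K$ we have $\nabla^j(av)\equiv a\nabla^jv$ modulo $M_{j-1}$. It follows that the sets
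\[
F_j:=\{v\in W\,|\,\nabla^jv\in M_{j-1}\}\qquad(j\geq0)
\]
form an increasing chain of $K$-subspaces, with $F_0=0$. If $M$ is finite-dimensional, then $F_j=W$ for large $j$.

There is a parallel filtration of differentials. Put $\Omega:=\Omega_{K/k_1}$, and let $\delta$ act on $\Omega$ by the Lie derivative, $\delta(a\,db)=\delta(a)\,db+a\,d(\delta b)$. Let $\Omega_j$ be the $K$-span of the elements $d(\delta^iu_l)$ with $0\leq i\leq j$. Thus $\Omega_j=0$ for $j<0$, and $\delta(\Omega_j)\subseteq\Omega_{j+1}$. For $j\geq0$ define
\[
G_j:=\Big\{\gamma\in\operatorname{Hom}_K(W,K)\ \Big|\ \sum_l\gamma(x_l)\,d(\delta^ju_l)\in\Omega_{j-1}\Big\},
\]
and put $G_j:=0$ for $j<0$. The two filtrations are compared by the $K$-linear map
\[
\iota:L_K\to\Omega,\qquad\iota(a\otimes y):=a\,d\eps(y).
\]

\begin{lem}
\label{lem: compare}
Assume Hypothesis~\ref{hyp: Lie}. Then $\delta(\iota v)\equiv\iota(\nabla v)$ modulo $\Omega_0$ for every $v\in L_K$.
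\end{lem}

\begin{proof}
The difference of the two sides is $K$-linear in $v$, so we may take $v=y\in L$. In this case
\[
\delta(\iota y)=d\Big(\sum_lu_l\,\eps([x_l,y])\Big)=\iota([u,y])+\sum_l\eps([x_l,y])\,du_l,
\]
and $[u,y]=\nabla y$.
\end{proof}

The next result is the main technical step. It attaches a bilinear form to the first failure of $M$ to be stable under $\ad W$. By differentiating the linear relations in $M$, it also shows that the form shifts the two filtrations against each other.

\begin{prop}
\label{prop: form}
Assume Hypothesis~\ref{hyp: Lie}, and suppose that $M\neq L_K$. Then there are an integer $r\geq0$ and a nonzero $K$-bilinear form $C$ on $W$ such that
\begin{enumerate}
\item $C(v,w)=(-1)^{r+1}C(w,v)$ for all $v,w\in W$;
\item if $v\in F_j$, then $C(-,v)\in G_{j-r-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $M$ contains $W$, and $W$ generates $L_K$. As $M\neq L_K$, there is a least $r\geq0$ with $[W,M_r]\not\subseteq M$. Put $Q:=L_K/M$. Since $\nabla(M)\subseteq M$, the operator $\nabla$ acts on $Q$. Choose a $K$-linear map $\zeta:Q\to K$ which does not vanish on the image of $[W,M_r]$, and set
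\[
C(w,v):=\zeta\big([w,\nabla^rv]\big)\qquad(v,w\in W).
\]
Because $[W,M_{r-1}]\subseteq M$, this form is $K$-bilinear and nonzero.

We claim that for $v,w\in W$ and $a+b\leq r$,
\begin{equation}
\label{eq: parts}
[\nabla^aw,\nabla^bv]\equiv(-1)^a[w,\nabla^{a+b}v]\pmod M.
\end{equation}
This is clear for $a=0$. For $a>0$ we have
\[
[\nabla^aw,\nabla^bv]=\nabla[\nabla^{a-1}w,\nabla^bv]-[\nabla^{a-1}w,\nabla^{b+1}v].
\]
By induction on $a$ and the minimality of $r$, the bracket $[\nabla^{a-1}w,\nabla^bv]$ lies in $M$. So the first term on the right lies in $M$, and the inductive hypothesis applies to the second. This proves \eqref{eq: parts}. The case $a=r$, $b=0$ gives (1).

To prove (2), define $D:L_K\to\Omega\otimes_KL_K$ by $D(a\otimes y):=da\otimes y$. Let $\Delta$ be the additive operator on $\Omega\otimes_KL_K$ given by $\Delta(\omega\otimes v):=\delta\omega\otimes v+\omega\otimes\nabla v$. Evaluating on $a\otimes y$, one checks that
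\begin{equation}
\label{eq: commute}
D(\nabla v)=\Delta(Dv)+\sum_ldu_l\otimes[x_l,v].
\end{equation}
For $v\in M$, let $\sigma(v)$ be the image of $Dv$ in $\Omega\otimes_KQ$. Since $D(av)=da\otimes v+aDv$, the map $\sigma:M\to\Omega\otimes_KQ$ is $K$-linear, and it vanishes on $W$. The operator $\Delta$ acts on $\Omega\otimes_KQ$ and carries $\Omega_i\otimes Q$ into $\Omega_{i+1}\otimes Q$.

Let $v\in W$. For $j<r$ the brackets $[x_l,\nabla^jv]$ lie in $M$, so \eqref{eq: commute} shows that $\sigma(\nabla^jv)=0$ for $j\leq r$. We claim that for $j\geq r+1$,
\begin{equation}
\label{eq: leading}
\sigma(\nabla^jv)\equiv\sum_ld(\delta^{j-r-1}u_l)\otimes[x_l,\nabla^rv]\pmod{\Omega_{j-r-2}\otimes Q}.
\end{equation}
For $j=r+1$ this follows from \eqref{eq: commute} applied to $\nabla^rv$. To pass from $j$ to $j+1$, apply \eqref{eq: commute} to $\nabla^jv$. The operator $\Delta$ replaces $d(\delta^{j-r-1}u_l)$ by $d(\delta^{j-r}u_l)$, up to terms in $\Omega_{j-r-1}\otimes Q$. The final sum in \eqref{eq: commute} lies in $\Omega_0\otimes Q$, which is contained in $\Omega_{j-r-1}\otimes Q$. This proves the claim. As $\sigma$ is $K$-linear, we also obtain
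\begin{equation}
\label{eq: lower}
\sigma(M_{j-1})\subseteq\Omega_{j-r-2}\otimes Q\qquad\text{for all }j\geq0.
\end{equation}

Now suppose that $v\in F_j$. If $j\leq r$, then $\nabla^rv\in M_{r-1}$ and so $C(-,v)=0$, as required. If $j\geq r+1$, then $\nabla^jv\in M_{j-1}$, so by \eqref{eq: lower} the right-hand side of \eqref{eq: leading} lies in $\Omega_{j-r-2}\otimes Q$. Applying $1\otimes\zeta$, we get
\[
\sum_lC(x_l,v)\,d(\delta^{j-r-1}u_l)\in\Omega_{j-r-2}.
\]
This says that $C(-,v)\in G_{j-r-1}$.
\end{proof}

In our applications, part (2) will make a certain operator nilpotent. The following observation then gives a contradiction.

\begin{lem}
\label{lem: anisotropic}
Let $h_1,\dots,h_d\in K$, and suppose that the equation $\sum_lh_la_l^2=0$ has only the trivial solution in $K$. Let $C$ be a symmetric or skew-symmetric bilinear form on $W$, and define $N:W\to W$ by
\begin{equation}
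\label{eq: N}
Nv:=\sum_lC(x_l,v)\,h_lx_l.
\end{equation}
If $N$ is nilpotent, then $C=0$.
\end{lem}

\begin{proof}
Each $h_l$ is nonzero. Let $B$ be the symmetric bilinear form on $W$ for which the $x_l$ are orthogonal and $B(x_l,x_l)=h_l^{-1}$. Then $B(v,v)\neq0$ for $v\neq0$, and
\[
B(w,Nv)=C(w,v)=\pm B(Nw,v).
\]
If $N$ is nilpotent and nonzero, there is $v$ with $Nv\neq0$ and $N^2v=0$. But then $B(Nv,Nv)=\pm B(v,N^2v)=0$, which is impossible. So $N=0$, and hence $C=0$.
\end{proof}

\section{The main theorem}
\label{sec: main}

We now apply these results in odd characteristic. The exponent $p+2$ is chosen so that the Hessian of $\sum x_l^{p+2}$ is a diagonal form with independent square classes on the diagonal. The term $[x_1,x_2]^p$ does not affect the Hamiltonian derivation. Its purpose is to make the function field of the hypersurface a purely inseparable extension of a rational function field, over which that form stays anisotropic.

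\begin{thm}
\label{thm: main}
Let $\chr k=p>2$, and let $L$ be an infinite-dimensional Lie algebra generated by linearly independent elements $x_1,\dots,x_d$. Number them so that $z:=[x_1,x_2]$ is not in their span, and put
\[
f:=x_1^{p+2}+\cdots+x_d^{p+2}-z^p.
\]
Then $U(L)f$ contains no nonzero two-sided ideal of $U(L)$.
\end{thm}

\begin{proof}
Let $L_n$ be the span of the brackets of length at most $n$ in the $x_l$. Since $L$ is infinite-dimensional, $L_2\neq L_1$, so the required numbering exists. The graded Lie algebra $\overline L:=\bigoplus_nL_n/L_{n-1}$ is infinite-dimensional and is generated by the classes of the $x_l$. We keep the names $x_l$ and $z$ for the classes in $\overline L$.

Filter $U(L)$ by giving the elements of $L_n$ degree at most $2n+p-2$. Because $[L_m,L_n]\subseteq L_{m+n}$, taking a commutator lowers degrees by at least $h:=p-2$, and $h\geq1$. By the Poincar\'e--Birkhoff--Witt theorem, $\gr U(L)$ is the symmetric algebra $S:=S(\overline L)$, and its Poisson bracket extends the bracket of $\overline L$. The $x_l$ have degree $p$ and $z$ has degree $p+2$. Thus all terms of $f$ have the same degree, and the leading term of $f$ is
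\[
\varphi=x_1^{p+2}+\cdots+x_d^{p+2}-z^p\in S.
\]
Choose a basis of $\overline L$ containing $z$ and the $x_l$. Let $K_0$ be the rational function field in the basis elements other than $z$. The element $\sum_lx_l^{p+2}$ is not a $p$th power in $K_0$, so $\varphi$ is prime. Hence Hypothesis~\ref{hyp: filtered} holds. The field $K=\Frac(S/\varphi S)$ is obtained from $K_0$ by adjoining a $p$th root of $\sum_lx_l^{p+2}$, and in particular $K^p\subseteq K_0$.

Let $\eps:\overline L\to K$ be the natural map, and put
\[
\xi_l:=\eps(x_l),\qquad u_l:=2\xi_l^{p+1},\qquad h_l:=2\xi_l^p.
\]
Since $\{\varphi,-\}=2\sum_lx_l^{p+1}\{x_l,-\}$, Hypothesis~\ref{hyp: Lie} holds for $\overline L$, with $k_1=k$. We use the notation of Section~\ref{sec: connections} for this Lie algebra.

We first check that the $h_l$ satisfy the hypothesis of Lemma~\ref{lem: anisotropic}. Suppose that $\sum_lh_la_l^2=0$. Raising this to the $p$th power and clearing denominators in $K_0$, we obtain an identity of polynomials
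\[
\sum_lx_l^{p^2}q_l^2=0,
\]
where $q_l=0$ only if $a_l=0$. Fix a monomial order. If $q_l\neq0$, then $x_l$ is the only variable with odd exponent in the leading monomial of $x_l^{p^2}q_l^2$. So these leading monomials are distinct, and it follows that every $a_l$ is zero.

Next we identify the spaces $\Omega_j$ and $G_j$. The module $\Omega$ is generated by the differentials of the variables, subject only to the relation $d\varphi=0$. In other words, $\iota:\overline L_K\to\Omega$ is surjective with kernel $Ku$. We have $du_l=h_l\,\iota(x_l)$, so $\Omega_0=\iota(M_0)$. By Lemma~\ref{lem: compare} and induction on $j$,
\begin{equation}
\label{eq: match}
d(\delta^ju_l)\equiv h_l\,\iota(\nabla^jx_l)\pmod{\Omega_{j-1}}\qquad\text{and}\qquad\Omega_j=\iota(M_j)
\end{equation}
for all $j\geq0$. For a linear form $\gamma$ on $W$, write $\gamma^\sharp:=\sum_l\gamma(x_l)h_lx_l$. Since $Ku\subseteq M_0$, we deduce from \eqref{eq: match} that
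\begin{equation}
\label{eq: G}
G_0=\{\gamma\,|\,\gamma^\sharp\in Ku\}\qquad\text{and}\qquad G_j=\{\gamma\,|\,\gamma^\sharp\in F_j\}\quad(j\geq1).
\end{equation}
Note also that $u\in F_1$, because $\nabla u=\sum_l\delta(u_l)x_l\in W$.

Now suppose that $U(L)f$ contains a nonzero two-sided ideal. By Corollary~\ref{cor: finite}, the space $\bigcup_j\Omega_j$ is finite-dimensional. Then $M$ is finite-dimensional by \eqref{eq: match}. In particular $M\neq\overline L_K$, and $F_j=W$ for large $j$. Take $r$ and $C$ from Proposition~\ref{prop: form}, and define $N$ by \eqref{eq: N}, so that $Nv=C(-,v)^\sharp$. Proposition~\ref{prop: form}(2) and \eqref{eq: G} give
\[
N(F_j)\subseteq F_{j-1}\quad(j\geq2)\qquad\text{and}\qquad N(F_1)\subseteq Ku.
\]

We claim that $Nu=0$. If $r\geq1$, this holds because $u\in F_1$ and $G_{-r}=0$. If $r=0$, write $Nu=cu$ with $c\in K$. The form $C$ is now skew-symmetric, so
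\[
0=C(u,u)=c\sum_lh_l^{-1}u_l^2=c\sum_lh_l\xi_l^2.
\]
The last sum is nonzero, as we checked above. Thus $c=0$, proving the claim.

It follows that $N$ is nilpotent. Lemma~\ref{lem: anisotropic} gives $C=0$, contrary to Proposition~\ref{prop: form}.
\end{proof}

\section{Enveloping algebras that are algebraic over their centers}
\label{sec: algebraic}

In this section $L$ need not be finitely generated. We write $Z$ for the center of $U(L)$ and $R(L)=U(L)\otimes_Z\Frac(Z)$. Two short lemmas will let us pass to subalgebras and control single elements of $L$.

\begin{lem}
\label{lem: descent}
Let $L'$ be a Lie subalgebra of $L$, and let $f\in U(L')$. If $U(L)f$ contains a nonzero two-sided ideal of $U(L)$, then $U(L')f$ contains a nonzero two-sided ideal of $U(L')$.
\end{lem}

\begin{proof}
Let $\{m_\alpha\}$ be a basis of $U(L)$ as a right $U(L')$-module. Choose $c=\sum_\alpha m_\alpha c_\alpha\neq0$, with $c_\alpha\in U(L')$, such that $cU(L)\subseteq U(L)f$. For $a\in U(L')$, comparing coefficients in $ca\in\bigoplus_\alpha m_\alpha U(L')f$ shows that $c_\alpha a\in U(L')f$. So any nonzero $c_\alpha$ generates a suitable ideal.
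\end{proof}

\begin{lem}
\label{lem: linear}
Let $0\neq x\in L$, and suppose that $U(L)x$ contains a nonzero two-sided ideal. Then $\ad x$ is an algebraic operator on $L$. If $\chr k=0$, then $[x,L]\subseteq kx$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop: algebraic} to the usual filtration of $U(L)$, with $f=x$. Here $K$ is the fraction field of $S(\widetilde L)$, where $\widetilde L:=L/kx$, and $\delta$ extends the operator $T$ induced by $\ad x$ on $\widetilde L$. Clearing denominators in \eqref{eq: alg}, we obtain $\beta_0,\dots,\beta_n\in S(\widetilde L)$, with $\beta_n\neq0$, such that
\[
\sum_i\beta_i\,T^i(y)=0\qquad\text{for all }y\in\widetilde L.
\]
Let $Y$ be a finite-dimensional subspace of $\widetilde L$ with all $\beta_i\in S(Y)$. The terms that involve variables outside $Y$ give the relation $\sum_i\beta_i\otimes(T^iy+Y)=0$ in $S(Y)\otimes_k(\widetilde L/Y)$. Take the coefficient of a monomial that occurs in $\beta_n$. This yields a nonzero polynomial $q\in k[t]$ with $q(T)\widetilde L\subseteq Y$. The image of $q(T)$ is therefore finite-dimensional and $T$-stable. Hence $T$ is algebraic, and so is $\ad x$.

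Suppose that $\chr k=0$ and $a\in K$. Taking the commutator of \eqref{eq: alg} with $a$ a total of $n$ times gives $n!\,\delta(a)^n=0$. Thus $\delta=0$, and so $T=0$.
\end{proof}

\begin{thm}
\label{thm: classify}
Let $L$ be a Lie algebra over a field $k$ of characteristic $p>2$. The following are equivalent:
\begin{enumerate}
\item $R(L)$ is locally finite-dimensional over $\Frac(Z)$;
\item $R(L)$ is algebraic over $\Frac(Z)$;
\item $R(L)$ is a division ring;
\item every nonzero left ideal of $U(L)$ contains a nonzero two-sided ideal;
\item $L$ is locally finite-dimensional, and $\ad x$ is algebraic for every $x\in L$.
\end{enumerate}
In characteristic $0$, each of the conditions {\upshape(1)--(4)} holds if and only if $L$ is abelian.
\end{thm}

\begin{proof}
In any characteristic (1) implies (2), and (2) implies (3) because $R(L)$ is a domain. If (3) holds and $0\neq f\in U(L)$, then $U(L)f$ contains a nonzero element of $Z$, which gives (4).

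Assume that (4) holds and $p>2$. By Lemma~\ref{lem: descent} and Theorem~\ref{thm: main}, every finitely generated subalgebra of $L$ is finite-dimensional. By Lemma~\ref{lem: linear}, every $\ad x$ is algebraic. Thus (5) holds.

The implication from (5) to (1) is Jacobson's argument \cite{Ja}. For $x\in L$, the operators $(\ad x)^{p^i}$ are linearly dependent, so there is a monic polynomial $q_x(t)=\sum_ic_it^{p^i}$ with $q_x(\ad x)=0$ on $L$. Then $q_x(x)\in Z$. If $L'$ is a subalgebra with finite basis $y_1,\dots,y_n$, it follows that $ZU(L')$ is spanned over $Z$ by the monomials $y_1^{i_1}\cdots y_n^{i_n}$ with $i_j<\deg q_{y_j}$. This proves (1).

Finally, suppose that $\chr k=0$. If (4) holds, then Lemma~\ref{lem: linear} gives $[x,y]\in kx\cap ky$ for all $x,y\in L$, so $L$ is abelian. Conversely, (1) is clear when $L$ is abelian.
\end{proof}

Golod's examples show that the element in Theorem~\ref{thm: main} cannot be replaced by one involving a bounded number of elements of $L$. For each $d\geq2$, there is an infinite-dimensional nil algebra on $d$ generators in which any $d-1$ elements generate a nilpotent subalgebra \cite{Go}. Let $L$ be the Lie algebra generated by these $d$ generators. It is infinite-dimensional, since otherwise the nil algebra would be spanned by finitely many ordered monomials. Every element of $L$ is ad-nilpotent, and any $d-1$ elements generate a finite-dimensional Lie subalgebra. In characteristic $p$, the proof that (5) implies (1) now shows that any $d-1$ elements of $L$ generate a finite-dimensional division subalgebra of $R(L)$ over $\Frac(Z)$. Nevertheless, for $p>2$ the ring $R(L)$ is not a division ring.

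\section{Characteristic $2$ and the Kurosh problem}
\label{sec: two}

The Hessian of a polynomial in characteristic $2$ is alternating, so the proof of Theorem~\ref{thm: main} has no direct analogue there. We can still produce an anisotropic form after tensoring with a Weyl algebra. When the center is uncountable, this extension preserves algebraicity.

Let $B$ be the Weyl algebra over the polynomial ring $k[c,t_1,\dots,t_d]$ with generators $\pi,s,a_1,\dots,a_d,b_1,\dots,b_d$. The relations are $[\pi,s]=[a_l,b_l]=1$, and all other pairs of generators commute.

\begin{prop}
\label{prop: Weyl}
Let $L$ be an infinite-dimensional Lie algebra over any field $k$, generated by linearly independent elements $x_1,\dots,x_d$. Put $A:=U(L)\otimes_kB$ and
\[
f:=c\pi+\sum_{l=1}^dx_l(a_l+st_lb_l).
\]
Then $Af$ contains no nonzero two-sided ideal of $A$.
\end{prop}

\begin{proof}
Give degree $1$ to $c$, $\pi$, the $t_l$, the $a_l$ and the elements of $L$, and give degree $0$ to $s$ and the $b_l$. Then $\gr A$ is a polynomial ring, and commutators lower degree by at least $1$. The leading term $\varphi$ of $f$ is given by the same formula as $f$. It is linear in $\pi$ with coprime coefficients, and so it is prime. Thus Hypothesis~\ref{hyp: filtered} holds, and $K$ is the rational function field in all of the variables except $\pi$.

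Let $\eps:L\to K$ be the natural map, and put
\[
k_1:=k(c,t_1,\dots,t_d),\qquad u_l:=a_l+st_lb_l,\qquad h_l:=ct_l.
\]
Then Hypothesis~\ref{hyp: Lie} holds. Comparing leading monomials shows that $\sum_lh_lq_l^2=0$ has only the trivial solution in $K$. We have $\delta(s)=c$, $\delta(b_l)=\eps(x_l)$ and $\delta(a_l)=-st_l\eps(x_l)$. Consequently,
\[
\delta(u_l)=h_lb_l\qquad\text{and}\qquad\delta^2(u_l)=h_l\,\eps(x_l).
\]

This time $\iota:L_K\to\Omega$ is injective, and the $2d$ elements $du_l$ and $db_l$ are linearly independent modulo $\iota(L_K)$. Hence $G_0=G_1=0$. By Lemma~\ref{lem: compare} and induction on $j\geq0$,
\[
d(\delta^{j+2}u_l)\equiv h_l\,\iota(\nabla^jx_l)\pmod{\Omega_{j+1}}\qquad\text{and}\qquad\Omega_{j+2}=\Omega_1\oplus\iota(M_j).
\]
It follows that $\gamma\in G_{j+2}$ if and only if $\sum_l\gamma(x_l)h_lx_l\in F_j$.

Suppose that $Af$ contains a nonzero two-sided ideal. Since $\Omega$ is a quotient of $\Omega_{K/k}$, Corollary~\ref{cor: finite} shows that $\bigcup_j\Omega_j$ is finite-dimensional. So $M$ is finite-dimensional. Take $C$ from Proposition~\ref{prop: form} and define $N$ by \eqref{eq: N}. Our description of the $G_j$ gives $N(F_j)\subseteq F_{j-1}$ for all $j\geq1$. As $F_0=0$ and $F_j=W$ for large $j$, the operator $N$ is nilpotent. Lemma~\ref{lem: anisotropic} now contradicts the fact that $C\neq0$.
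\end{proof}

We need two theorems of Amitsur \cite{Am} about an uncountable field $F$. First, if $T$ is an algebraic $F$-algebra, then $M_n(T\otimes_FE)$ is algebraic over $E$ for every $n$ and every field extension $E/F$. Second, a division algebra of countable dimension over $F$ is algebraic over $F$.

\begin{thm}
\label{thm: Kurosh}
Let $D$ be a division $k$-algebra which is algebraic over its center $F$, and suppose that $D$ contains $U(L)$ as a $k$-subalgebra. If $\chr k\neq2$ or $F$ is uncountable, then $L$ is locally finite-dimensional, and the $F$-subalgebra of $D$ generated by $L$ is locally finite-dimensional over $F$.
\end{thm}

\begin{proof}
For the first assertion we may assume that $L$ is generated by linearly independent elements $x_1,\dots,x_d$. By Lemma~\ref{lem: Capelli}, every nonzero left ideal of $U(L)$ contains a nonzero two-sided ideal. If $\chr k\neq2$, then $L$ is finite-dimensional by Theorem~\ref{thm: classify}.

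Suppose that $\chr k=2$, that $F$ is uncountable, and that $L$ is infinite-dimensional. The algebra $B$ is free of finite rank, say $n$, over the central polynomial subalgebra $B_0$ generated by $c$, the $t_l$, and the squares of $\pi$, $s$, the $a_l$ and the $b_l$. Put $E:=\Frac(F\otimes_kB_0)$. The regular representation of $B$ over $B_0$ gives embeddings
\[
A=U(L)\otimes_kB\ \subseteq\ M_n(D\otimes_kB_0)\ \subseteq\ M_n(D\otimes_FE).
\]
The last ring is algebraic over $E$ by Amitsur's first theorem. Since $A$ is a domain, Lemma~\ref{lem: Capelli} shows that $Af$ contains a nonzero two-sided ideal for every nonzero $f\in A$. This contradicts Proposition~\ref{prop: Weyl}.

For the second assertion, let $L'$ be a subalgebra of $L$ with finite basis $y_1,\dots,y_m$. The algebra $FU(L')$ is spanned over $F$ by the monomials $y_1^{i_1}\cdots y_m^{i_m}$. Each $y_j$ is algebraic over $F$, so finitely many of these monomials suffice.
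\end{proof}

\begin{cor}
\label{cor: Zelmanov}
Let $L$ be a finitely generated Lie algebra over a field $k$. Assume that $\chr k\neq2$ or that $k$ is uncountable. If $R(L)$ is a division ring, then $L$ is finite-dimensional.
\end{cor}

\begin{proof}
If $\chr k\neq2$, this follows from Theorem~\ref{thm: classify}. If $k$ is uncountable, then $R(L)$ has countable dimension over its uncountable center $\Frac(Z)$. It is therefore algebraic by Amitsur's second theorem, and Theorem~\ref{thm: Kurosh} applies.
\end{proof}

\end{document}
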